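# Strong Bisimilarity with Finite-State Systems is PSPACE-Complete for PA and for Ground Tree Rewriting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Göller and Lin (2011) showed that strong bisimilarity with a finite-state system is in coNEXPTIME for the process algebra PA and for ground tree rewrite systems (GTRS). This left a gap to the known lower bounds. The difficulty is that a reachable state in which a process departs from its specification may need exponentially many parallel components.

We show that the problem is PSPACE-complete for PA, for its extension PAD, and for GTRS. For the upper bound we derive from the finite system a labeling of trees that is computed by adding up local weights. We prove that if the labeling fails to define a bisimulation, then it fails at a tree with polynomially many distinct subtrees. The lower bound for PA holds already for processes with finitely many states and a single parallel composition.

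## 1 Introduction

Jančar, Kučera and Mayr [7] proved that it is decidable whether a PAD-process is bisimilar to a given finite-state process. The class PAD belongs to Mayr's hierarchy of process rewrite systems [14]. It contains the pushdown processes and the process algebra PA, which combines choice and guarded recursion with sequential and parallel composition. Ground tree rewrite systems are a closely related model [4].

The complexity of the problem is known when only one of the two compositions is present. It is in polynomial time for the sequential fragment BPA of PA [11], and for the parallel fragment BPP [9]. For pushdown processes it is PSPACE-complete [12, 15]. For PA and GTRS, Göller and Lin [3] gave the upper bound coNEXPTIME. To our knowledge this bound has not been improved, and the best lower bounds were the inherited ones: PSPACE-hardness for PAD and GTRS, and P-hardness [1] for PA. Surveys of the area are [10, 16].

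The method of [7] searches for a reachable state that can be told apart, in few steps, from all states of the specification. For a pushdown process such a test inspects only the top of the stack. For a PA-process it can depend on exponentially many components, any of which may move first.

We show that these components can be summarized by a short vector of numbers. Our starting point is Jančar's *distance-to-disabling functions* [6], which are additive under parallel composition, and which Kot and Sawa [9] used for BPP. They cannot be applied directly, because a PA-process resembles the parallel composition of its components only for a limited number of steps. For example, with rules $X\xrightarrow{a}\varepsilon$ and $Y\xrightarrow{a}Y$, the process
$$(\underbrace{X\parallel\dots\parallel X}_{n})\cdot Y$$
can never disable $a$, whereas the composition of its components does so in $n$ steps. We therefore truncate distances at the size of the specification. Truncation destroys additivity in general. In Section 3 we prove that additivity survives for compositions that resemble a state of the specification for quadratically many steps. In Section 4 we deduce that non-bisimilarity has counterexamples with polynomially many distinct subtrees, and we obtain a polynomial-space algorithm.

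In Section 5 we prove PSPACE-hardness for PA. We use processes $(s\parallel Z)\cdot\top$ in which a stack $s$ stores a truth assignment and a control component $Z$ selects a clause. The two do not communicate. Instead, $Z$ offers extra transitions that conceal all behavior of $s$ except what is relevant for the selected clause.

Three further ingredients have precedents. Cutting a tree into maximal small subtrees, in order to study a bounded number of rewrite steps, is used by Göller and Lohrey [5]. Our representation of PAD-terms by trees is similar to that in [4]. Concealing transitions by adding others is related to Defender's forcing [8].

## 2 Process rewrite systems, tree systems, and bisimilarity

In this section we define the models and state the problem. Two routine lemmas are proved in the appendix.

A *process* is a state of a labeled transition system. A *bisimulation* is a relation between processes such that, for each related pair, every transition of either process is matched by an equally labeled transition of the other, with related targets. We write $p\sim q$ if some bisimulation relates $p$ and $q$.

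The approximant $\sim_0$ relates all processes, and $p\sim_{n+1}q$ holds if the transitions of $p$ and $q$ match with targets related by $\sim_n$. The *parallel composition* $c_1\parallel\dots\parallel c_n$ of processes performs the transitions of its components, one at a time.

**Definition 2.1 (PAD and PA).** *Terms* are built from $\varepsilon$ and constants by $\cdot$ and $\parallel$. Both operations are associative with unit $\varepsilon$, and $\parallel$ is commutative. A *PAD system* is a finite set of rules $X_1\cdots X_n\xrightarrow{a}t$, where $n\ge1$, the $X_i$ are constants, and $t$ is a term. Its transitions are generated by the rules and the following clause: $t\xrightarrow{a}t'$ implies $t\cdot u\xrightarrow{a}t'\cdot u$ and $t\parallel u\xrightarrow{a}t'\parallel u$. It is a *PA system* if $n=1$ in all rules.

To treat PAD and GTRS together, we consider finite ranked trees over an alphabet that contains a constant $\varepsilon$ and a binary symbol $\mathsf{par}$. The *size* $|t|$ of a tree is its number of nodes. The normal form $\mathrm{nf}(t)$ arises by exhaustively replacing subtrees $\mathsf{par}(\varepsilon,u)$ and $\mathsf{par}(u,\varepsilon)$ by $u$. A tree $t$ is *reduced* if $t=\mathrm{nf}(t)$.

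**Definition 2.2 (tree systems and GTRS).** A *tree system* is a finite set of rules $\ell\xrightarrow{a}\ell'$ between reduced trees, with $\ell\neq\varepsilon$. Its processes are the reduced trees. A *redex* is an occurrence of a left-hand side as a subtree. A transition replaces a redex by the right-hand side of a rule for it, and then normalizes the result. A *GTRS* is a tree system in which $\varepsilon$ and $\mathsf{par}$ are not used.

Redexes survive normalization. Hence, for arbitrary trees,
$$\text{if $t'$ arises from $t$ by a replacement according to $\ell\xrightarrow{a}\ell'$, then }\ \mathrm{nf}(t)\xrightarrow{a}\mathrm{nf}(t').\tag{2.1}$$

**Lemma 2.3.** *Every PAD-process can be transformed in polynomial time into a bisimilar process of a tree system.*

**Lemma 2.4.** *Given a tree system and a reduced tree $t_0$, one can compute in polynomial time a nondeterministic tree automaton that accepts exactly the trees reachable from $t_0$.*

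**Question 2.5.** Let $\mathcal K$ be PA, PAD, or GTRS. What is the complexity of the following problem, denoted $\mathcal K\sim\mathrm{FS}$? Given a system in $\mathcal K$, a process $t_0$ of it, and a state $f_0$ of an explicitly listed finite transition system $F$, decide whether $t_0\sim f_0$.

## 3 Truncated distance functions, and their additivity

In this section we fix a finite transition system $F$ with $k$ states. We construct functions that separate its bisimilarity classes, and determine their values on parallel compositions. We write $\omega$ for infinity, with $\omega\pm n=\omega$ for integers $n$.

**Definition 3.1 (truncated distance functions).** A *distance sequence* $d_1,\dots,d_r$ consists of functions from arbitrary processes to $\{0,\dots,k-1,\omega\}$. Each $d_i$ is specified by:

- an action $a_i$;
- a set $J_i\subseteq\{1,\dots,i-1\}$ such that $J_j\subseteq J_i$ for all $j\in J_i$;
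- a function $\delta_i:J_i\to\mathbb Z\cup\{\omega\}$.

A process $p$ is *$i$-finite* if $d_j(p)<\omega$ for all $j\in J_i$. An *$i$-step* of an $i$-finite process $p$ is a transition $p\xrightarrow{a_i}p'$ with $d_j(p')-d_j(p)=\delta_i(j)$ for all $j\in J_i$. An *$i$-target* is an $i$-finite process without $i$-steps.

If $p$ is $i$-finite and reaches an $i$-target in fewer than $k$ transitions, then $d_i(p)$ is the least number of transitions needed. Otherwise $d_i(p)=\omega$. We write $d(p)=(d_1(p),\dots,d_r(p))$.

**Lemma 3.2.** *Every distance sequence has the following properties.*

1. *Being an $i$-target is invariant under $\sim_{(i-1)k+1}$, and $d_i$ is invariant under $\sim_{ik}$.*
2. *If a state $g$ of $F$ is $i$-finite and reaches an $i$-target, then $d_i(g)<\omega$.*
3. *If $g\to g'$ in $F$ and $d_i(g')<\omega$, then $d_i(g)<\omega$.*

*Proof.* Item 1 follows by induction on $i$. Being an $i$-target depends on the values of $d_1,\dots,d_{i-1}$ at a process and its successors, and $d_i$ looks at most $k-1$ transitions further. Item 2 holds because shortest paths in $F$ have length less than $k$. For item 3 we again use induction on $i$. Since $g'$ is $i$-finite, so is $g$, and item 2 applies. ∎

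**Lemma 3.3.** *One can compute in polynomial time the specification of a distance sequence with $r<k$ such that $\{(g,h)\mid d(g)=d(h)\}$ is a bisimulation on $F$.*

*Proof.* Suppose that $d=(d_1,\dots,d_{i-1})$ has been defined, and that the relation is not a bisimulation. Then there are states $g,h$ with $d(g)=d(h)$ and a transition $g\xrightarrow{a}g'$ such that no $h\xrightarrow{a}h'$ satisfies $d(h')=d(g')$. Put
$$a_i=a,\qquad J_i=\{j<i\mid d_j(g)<\omega\},\qquad \delta_i(j)=d_j(g')-d_j(g).$$
If $j\in J_i$, then $g$ is $j$-finite, so $J_j\subseteq J_i$.

The state $g$ has an $i$-step, and hence $d_i(g)\ne0$. Suppose that $h$ had an $i$-step to some $h'$. Then $h'$ and $g'$ would agree on the coordinates in $J_i$. By Lemma 3.2(3), both would have value $\omega$ on the other coordinates below $i$. This contradicts the choice of $g'$, so $d_i(h)=0$.

Thus every new function refines the partition of $F$ properly, which can happen at most $k-1$ times. Its values on $F$ are found by breadth-first search. ∎

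From now on we fix such a sequence. We call a process *$e$-good* if it is related by $\sim_e$ to some state of $F$. Successors of $(e+1)$-good processes are $e$-good. For a parallel composition $p=c_1\parallel\dots\parallel c_n$, considered together with its list of components, we put
$$S_i(p)=\sum_{l=1}^n d_i(c_l)\ \in\mathbb N\cup\{\omega\}.$$

The next lemma is the main step for the upper bound. It implies that $S_i(p)$ avoids the interval from $k$ to $2k-1$. This gap carries the induction, since it prevents a finite change in one component from pushing a sum over the truncation bound.

**Lemma 3.4 (additivity).** *Let $p=c_1\parallel\dots\parallel c_n$ be $2ik$-good and $i$-finite. If $S_i(p)<2k$, then $d_i(p)=S_i(p)$. Otherwise $d_i(p)=\omega$.*

*Proof.* We use induction on $i$. Let $e=2(i-1)k$, so that the induction hypothesis applies to all $e$-good compositions and all indices below $i$.

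*Claim.* Let $q$ and $q'$ be $e$-good compositions, where $q'$ arises from $q$ by replacing one component $c$ by $c'$. If $q$ is $i$-finite, then so are its components, and
$$d_j(q')-d_j(q)=d_j(c')-d_j(c)\qquad\text{for all }j\in J_i.\tag{3.1}$$

To prove the claim, note that the induction hypothesis gives $S_j(q)=d_j(q)<k$ for all $j\in J_i$. So the components of $q$ are $i$-finite. We show (3.1) by an inner induction on $j$.

- If $d_j(c')=\omega$, then $S_j(q')=\omega$. Hence $d_j(q')=\omega$, by the outer hypothesis if $q'$ is $j$-finite and by definition otherwise.
- If $d_j(c')<\omega$, then $c'$ is $j$-finite. As $J_j\subseteq J_i$, the inner hypothesis shows that $q'$ is $j$-finite. Moreover $S_j(q')\le S_j(q)+d_j(c')<2k$. The outer hypothesis gives $d_j(q')=S_j(q')$.

In both cases (3.1) follows, which proves the claim.

Applied to transitions, the claim shows that the $i$-steps of an $(e+1)$-good, $i$-finite composition are exactly those of its components. Consequently:

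$(*)$ An $(e+1)$-good, $i$-finite composition is an $i$-target if and only if all its components are.

Now let $p$ be as in the lemma. Its components are $i$-finite, and every composition that it reaches in fewer than $2k$ transitions is $(e+1)$-good.

(a) *If $d_i(p)<\omega$, then $S_i(p)\le d_i(p)$.* Take a shortest path from $p$ to an $i$-target. By $(*)$ it brings every component to an $i$-target. So it contains at least $d_i(c_l)$ transitions of the $l$-th component, for each $l$.

(b) *If $S_i(p)<2k$, then $d_i(p)\le S_i(p)$.* Move the components to $i$-targets along shortest paths, one component after another. This takes $S_i(p)$ transitions in total. Let $p_l$ be the composition after the first $l$ components have been moved. Then $p_l$ arises from $p_{l-1}$ by replacing one component by an $i$-finite process. By (3.1), all $p_l$ are $i$-finite. By $(*)$, $p_n$ is an $i$-target.

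It remains to see that $d_i(p)$ is not truncated to $\omega$. Choose $g\in F$ with $p\sim_{e+2k}g$. Then $g$ is $i$-finite and reaches a state related to $p_n$ by $\sim_{e+1}$. This state is an $i$-target by Lemma 3.2(1). So $d_i(g)<\omega$ by Lemma 3.2(2), and $d_i(p)=d_i(g)$ by Lemma 3.2(1). Therefore $d_i(p)$ is the length of a shortest path to an $i$-target, which is at most $S_i(p)$.

If $S_i(p)<2k$, then (b) and (a) give $d_i(p)=S_i(p)$. Otherwise (a) excludes a finite value of $d_i(p)$. ∎

For $x\in(\mathbb N\cup\{\omega\})^r$ we define its *truncation* $[x]$ by
$$[x]_i=\begin{cases}x_i&\text{if $x_j<k$ for all $j\in J_i\cup\{i\}$,}\\ \omega&\text{otherwise.}\end{cases}$$
Note that $[x]$ depends only on the numbers $\min(x_i,k)$.

**Proposition 3.5.** *If $c_1\parallel\dots\parallel c_n\sim_{2k^2}g$ for some $g\in F$, then $d(g)=[\,d(c_1)+\dots+d(c_n)\,]$.*

*Proof.* Let $p$ be the composition. By Lemma 3.2(1) we have $d(g)=d(p)$. If $d_i(p)$ is finite, then so is $d_j(p)$ for all $j\in J_i\cup\{i\}$, and Lemma 3.4 gives $S_j(p)=d_j(p)<k$ for these $j$. Conversely, suppose that $S_j(p)<k$ for all $j\in J_i\cup\{i\}$. Applying Lemma 3.4 to these indices in increasing order gives $d_i(p)=S_i(p)$. ∎

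## 4 From distance functions to small counterexamples

In this section we prove the upper bound. In addition to $F$ and $d$, we fix a tree system, a reduced tree $t_0$, and a state $f_0\in F$. Let $m$ be 2 plus the largest size of a side of a rule. A transition changes the size of a tree by at most $m$. We put $\theta=2k^2m$.

**Definition 4.1 (blocks, weights, labels).** The *blocks* of a reduced tree $t$ are its maximal subtree occurrences of size at most $\theta$. If they are $c_1,\dots,c_n$, then the *weight* and the *label* of $t$ are
$$w(t)=d(c_1)+\dots+d(c_n),\qquad \lambda(t)=[w(t)].$$

The tree $\varepsilon$ has no transitions, so it is an $i$-target for every $i$, and $w(\varepsilon)=0$.

**Lemma 4.2.** *If $t\sim g$ for some $g\in F$, then $\lambda(t)=d(g)$.*

*Proof.* Write $t=C[c_1,\dots,c_n]$, where the $c_l$ are the blocks. By Proposition 3.5 it suffices to show $t\sim_{2k^2}c_1\parallel\dots\parallel c_n$.

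We associate each reachable composition $c_1'\parallel\dots\parallel c_n'$ with the tree $t'=\mathrm{nf}(C[c_1',\dots,c_n'])$. By (2.1), every transition of the composition is matched by one of $t'$.

For the converse, suppose that the composition is reached in $j<2k^2$ transitions. The subtree at any node of $C$ initially has size greater than $\theta$. By (2.1), its normal form now has size greater than $\theta-jm\ge m$. Hence no node of $C$ is the root of a redex of $t'$. So every transition of $t'$ comes from a transition of some $c_l'$, and is matched by the composition. ∎

For a tree $t$ and a state $g\in F$ we put
$$\mathrm{Next}(t)=\{(a,\lambda(t'))\mid t\xrightarrow{a}t'\},\qquad \mathrm{Next}(g)=\{(a,d(g'))\mid g\xrightarrow{a}g'\}.$$
By Lemma 3.3, $\mathrm{Next}(g)$ is determined by $d(g)$.

**Definition 4.3 (faulty trees).** A reduced tree $t$ is *faulty* if no state $g\in F$ satisfies both $\lambda(t)=d(g)$ and $\mathrm{Next}(t)=\mathrm{Next}(g)$.

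**Proposition 4.4.** *We have $t_0\sim f_0$ if and only if $\lambda(t_0)=d(f_0)$ and no faulty tree is reachable from $t_0$.*

*Proof.* If $t_0\sim f_0$, then every reachable tree $t$ is bisimilar to some $g\in F$. Lemma 4.2, applied to $t$ and its successors, shows that $t$ is not faulty. It also gives $\lambda(t_0)=d(f_0)$.

Conversely, suppose that no reachable tree is faulty. As $d(g)$ determines $\mathrm{Next}(g)$, the pairs $(t,g)$ with $t$ reachable and $\lambda(t)=d(g)$ form a bisimulation. ∎

A transition can split or merge blocks. To describe its effect on the weight we use a slightly coarser decomposition. The *pieces* of a tree are its maximal subtree occurrences of size at most $\theta+m$. A subtree of larger size, and likewise its root, is called *big*.

**Lemma 4.5.** *Let $b_1,\dots,b_n$ be the pieces of a reduced tree $t$. Then $w(t)=\sum_l w(b_l)$, and*
$$\mathrm{Next}(t)=\Big\{\Big(a,\ \Big[w(b')+\sum_{l'\ne l}w(b_{l'})\Big]\Big)\ \Big|\ 1\le l\le n,\ b_l\xrightarrow{a}b'\Big\}.$$

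*Proof.* The blocks of $t$ are the blocks of its pieces, which gives the first statement. Big subtrees are not redexes, so the transitions of $t$ are those induced by transitions $b_l\xrightarrow{a}b'$. After such a transition, the subtrees at the formerly big nodes still have size greater than $\theta$. Thus the new blocks are those of $b'$ and of the other pieces. The only exception is that $b'=\varepsilon$ may be deleted together with a parent $\mathsf{par}$. This does not affect the sum, because $w(\varepsilon)=0$. ∎

Let $Q$ be the set of states of the automaton from Lemma 2.4.

**Lemma 4.6 (small counterexamples).** *If a faulty tree is reachable from $t_0$, then one with at most $(k^4+1)|Q|$ distinct big subtrees is reachable.*

*Proof.* Let $t$ be reachable and faulty. We mark some of its pieces.

- For each $i\le r$, mark $k+1$ pieces whose weight has a nonzero $i$-th coordinate. If there are fewer, mark all of them.
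- If $\lambda(t)=d(g)$ for some $g\in F$ and $\mathrm{Next}(t)\not\subseteq\mathrm{Next}(g)$, also mark a piece that contributes an element of $\mathrm{Next}(t)\setminus\mathrm{Next}(g)$.

At most $(k-1)(k+1)+1=k^2$ pieces are marked.

Call a reduced tree $u$ a *variant* of $t$ if its multiset of pieces consists of the marked pieces and any number of copies of unmarked pieces of $t$. We show that every variant is faulty.

For each coordinate $i$, either all unmarked pieces have weight $0$ in it, or the marked pieces contribute at least $k$ to it even after any one of them is omitted. So passing from $t$ to $u$ changes none of the truncated sums in Lemma 4.5. Hence $\lambda(u)=\lambda(t)$ and $\mathrm{Next}(u)\subseteq\mathrm{Next}(t)$, and $\mathrm{Next}(u)$ retains all elements contributed by marked pieces. If no $g$ has $d(g)=\lambda(t)$, then $u$ is faulty. Otherwise take such a $g$. Either an element of $\mathrm{Next}(g)$ is missing from $\mathrm{Next}(t)$, and then also from $\mathrm{Next}(u)$, or a marked piece contributes an element outside $\mathrm{Next}(g)$. In both cases $u$ is faulty.

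It remains to find a small reachable variant. Fix an accepting run on $t$. We repeatedly replace a big subtree by another big subtree that carries the same automaton state at its root. This preserves acceptance, and the ancestors of the subtree remain big.

First, suppose that a big node has a proper big descendant with the same state and the same set of marked pieces below it. Replace the subtree at the former by the subtree at the latter, and repeat this as long as possible. Along a path, the set of marked pieces below a node takes at most $k^2$ nonempty values. So in the end every marked piece has at most $k^2|Q|$ ancestors, and at most $k^4|Q|$ big nodes lie above marked pieces.

Second, call a big subtree *free* if it contains no marked piece. For every state $q$ that occurs at the root of a free subtree, choose a smallest such subtree. Define $v_q$ from it by replacing each big child, with state $q'$ say, by $v_{q'}$. This recursion is well founded, because the subtree chosen for $q'$ is smaller than the one chosen for $q$. Each $v_q$ is big, has a run with $q$ at its root, and has only copies of unmarked pieces as its pieces. All its big subtrees are of the form $v_{q'}$.

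Now replace every maximal free subtree by the corresponding $v_q$. The result is an accepted variant with at most $k^4|Q|+|Q|$ distinct big subtrees. ∎

**Theorem 4.7.** *Bisimilarity between a process of a tree system and a finite-state process is decidable in polynomial space.*

*Proof.* For a tree $c$ of polynomial size, $d(c)$ can be computed in polynomial space by following Definition 3.1. The recursion has depth at most $r$, and every level stores a path of at most $k$ transitions. All trees encountered have size at most $|c|+k^2m$. Hence weights and labels of polynomial-size trees are computable in polynomial space.

We describe a nondeterministic algorithm for $t_0\not\sim f_0$. It accepts if $\lambda(t_0)\ne d(f_0)$. Otherwise it guesses a tree $t$ with at most $(k^4+1)|Q|$ distinct big subtrees, represented as a directed acyclic graph. Since pieces have size at most $\theta+m$, this graph has polynomial size.

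The algorithm checks that $t$ is reachable by running the automaton on the graph. It computes the multiplicity of every piece in binary by counting paths. It then computes $\lambda(t)$, enumerates $\mathrm{Next}(t)$ by Lemma 4.5, and accepts if $t$ is faulty. There are only polynomially many distinct pieces, each with polynomially many transitions, so polynomial space suffices.

The algorithm is correct by Proposition 4.4 and Lemma 4.6. The statement follows by Savitch's theorem and closure of PSPACE under complement. ∎

## 5 From quantified Boolean formulas to PA-processes

In this section we reduce to $\mathrm{PA}\sim\mathrm{FS}$ the PSPACE-complete problem of deciding the truth of
$$\Phi=\forall x_1\exists x_2\cdots\forall x_{n-1}\exists x_n\ \psi,$$
where $n\ge2$ is even and $\psi$ is in conjunctive normal form. We write $\bar h$ for $h\bmod 2$.

**Definition 5.1 (stacks and tests).** The *stack constants* are $G_0,\dots,G_n,E$ and the $2n$ literals. A *stack* is a sequential composition of one of the forms
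$$L_h\cdots L_1,\qquad G_hL_h\cdots L_1,\qquad EL_n\cdots L_1,$$
where $0\le h\le n$ and $L_i\in\{x_i,\neg x_i\}$. We write $|s|$ for the length of a stack $s$.

The set $T$ of *tests* consists of the clauses of $\psi$ and the odd numbers below $n$. Every test $j$ has an action $a_j$, a set $P_j$ of stack constants, and a length $n_j\ge2$:

- For a clause $j$, the set $P_j$ consists of $E$ and the literals that do not belong to $j$, and $n_j=n+1$.
- For an odd number $j$, the set $P_j$ consists of $G_j$ and all literals, and $n_j=j+1$.

With further actions $b_0,\dots,b_n$, the *stack rules* are
$$G_h\xrightarrow{b_h}G_{h+1}\cdot L\quad(h<n,\ L\in\{x_{h+1},\neg x_{h+1}\}),\qquad G_n\xrightarrow{b_n}E,\qquad Y\xrightarrow{a_j}\varepsilon\quad(Y\in P_j).$$

Stack rules lead from stacks to stacks. A stack $s$ *passes* the test $j$ if $s\in P_j^*$ and $|s|=n_j$. Let $\pi(s)=1$ if $s$ passes some test, and $\pi(s)=0$ otherwise. Then
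$$\pi(G_hL_h\cdots L_1)=\bar h,\qquad \pi(EL_n\cdots L_1)=1\iff L_1,\dots,L_n\text{ falsify }\psi.\tag{5.1}$$

Let $\Sigma$ consist of all actions $a_j$ and $b_h$, and let $\#$ be one more action.

**Definition 5.2 (the finite system).** The states of $F$ are $\top$, $O$, and the members of
$$\mathcal C_j=\{B_j,U_{j,0},\dots,U_{j,n+1}\}\ \ (j\in T),\qquad \mathcal M=\{M\}\cup\{M_j\mid j\in T\},\qquad \mathcal W=\{N_0,N_1,W_0,\dots,W_n\}.$$
Let $\mathcal C=\bigcup_j\mathcal C_j$. A *move* is a pair of an action and a target state. We define sets of moves
$$\begin{aligned}
\Gamma(C_j)&=(\Sigma\setminus\{a_j\})\times\mathcal C_j,\\
\Gamma(D_j)&=(\Sigma\times\mathcal M)\ \cup\ \big(\{\#\}\times(\mathcal C\setminus\{U_{j,n_j}\})\big),\\
\Gamma(R)&=(\{a_j\mid j\in T\}\times\mathcal W)\ \cup\ \{(b_h,W_{h+1})\mid h<n\}\ \cup\ \{(\#,M_j)\mid j\in T\}.
\end{aligned}$$
Every state $g$ has the *padding* transitions $g\xrightarrow{a}g$ and $g\xrightarrow{a}\top$ for all $a\in\Sigma$. Its further moves are listed below, where $0\le h\le n$.

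| State | Further moves |
|---|---|
| $\top$ | $(\#,\top)$ |
| $O$ | none |
| $B_j$ | $\Gamma(C_j)$ and $(\#,O)$ |
| $U_{j,0}$ | $\Gamma(C_j)$ and $(\#,\top)$ |
| $U_{j,h+1}$ | $\Gamma(C_j)$, $(\#,O)$ and $(a_j,U_{j,h})$ |
| $M_j$ | $\Gamma(D_j)$ |
| $M$ | $(\Sigma\times\mathcal M)\cup(\{\#\}\times\mathcal C)$ |
| $N_0$ | $\Gamma(R)$ |
| $N_1$ | $\Gamma(R)$ and $(\#,M)$ |
| $W_h$, $h$ even | $\Gamma(R)$ and $(b_h,N_1)$ |
| $W_h$, $h$ odd | $\Gamma(R)$, $(\#,M)$ and $(b_h,N_0)$ |

**Definition 5.3 (the PA system).** The constants are the stack constants, the states of $F$, and the *controls* $R$, $C_j$ and $D_j$ for $j\in T$. The rules are:

1. the stack rules and the transitions of $F$;
2. the padding rules $Y\xrightarrow{a}Y$ and $Y\xrightarrow{a}\top$, for every constant $Y$ and every $a\in\Sigma$;
3. the rules $Z\xrightarrow{a}g$, for every control $Z$ and every $(a,g)\in\Gamma(Z)$;
4. the *control rules* $R\xrightarrow{\#}D_j$, $D_j\xrightarrow{\#}C_j$ and $C_j\xrightarrow{\#}\varepsilon$, for every $j\in T$.

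Each control exposes one property of the stack next to it. The control $C_j$ exposes whether, and in how many steps, the action $a_j$ can empty the stack. The control $D_j$ converts success of the test $j$ into the state $M$, which does not depend on $j$. Therefore $R$ can detect that some test succeeds without revealing which, and this keeps $F$ small.

To make this precise, we assign a state $\eta(s,Z)$ of $F$ to every stack $s$ and every $Z$ that is a control or $\varepsilon$:
$$\eta(s,\varepsilon)=\begin{cases}\top&\text{if }s=\varepsilon,\\ O&\text{otherwise,}\end{cases}\qquad
\eta(s,C_j)=\begin{cases}U_{j,|s|}&\text{if }s\in P_j^*,\\ B_j&\text{otherwise,}\end{cases}\qquad
\eta(s,D_j)=\begin{cases}M&\text{if $s$ passes $j$,}\\ M_j&\text{otherwise.}\end{cases}$$
We put $\eta(s,R)=W_h$ if $s$ begins with $G_h$ and some stack rule gives $s\xrightarrow{b_h}s'$ with $\eta(s',R)=N_{\overline{h+1}}$. In all other cases we put $\eta(s,R)=N_{\pi(s)}$. This is well defined by downward induction on $h$.

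**Lemma 5.4.** *We have $(s\parallel Z)\cdot\top\sim\eta(s,Z)$ for all such $s$ and $Z$.*

*Proof.* We begin with two observations.

(i) A term in which an occurrence of $\top$ can move is bisimilar to $\top$. Indeed, such terms enable all actions, and their successors are again such terms.

(ii) We have $(s\parallel g)\cdot\top\sim g$ for every stack $s$ and every $g\in F$. The component $g$ never becomes $\varepsilon$, and its transitions are matched by themselves. A transition of $s$ has its label in $\Sigma$, and leads to a stack or to a term beginning with $\top$. In view of (i), it is matched by a padding transition of $g$.

We show that the pairs in the lemma, together with $\sim$, form a bisimulation. The case $s=Z=\varepsilon$ is trivial. Otherwise the padding transitions of the two sides match each other, by (i). If $Z$ is a control, then both sides have the moves $\Gamma(Z)$, and these match by (ii). It remains to compare the transitions by stack rules and control rules with the remaining moves of $\eta(s,Z)$.

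*Case $Z=\varepsilon$.* Stack rules lead to $\eta$-value $O$ or $\top$, and are matched by padding. The state $O$ has no remaining moves.

*Case $Z=C_j$.* The control rule leads to $\eta$-value $\top$ if $s=\varepsilon$, and to $O$ otherwise. This corresponds to the only $\#$-move of $\eta(s,C_j)$. Stack rules with an action other than $a_j$ are matched in $\Gamma(C_j)$. A stack rule with action $a_j$ removes a constant of $P_j$. If $\eta(s,C_j)=B_j$, the value remains $B_j$, and the padding loop matches. If $\eta(s,C_j)=U_{j,h+1}$, this rule is applicable and corresponds to the move $(a_j,U_{j,h})$.

*Case $Z=D_j$.* Stack rules are matched in $\Gamma(D_j)$. The control rule leads to $\eta(s,C_j)$. If $s$ passes $j$, this state is $U_{j,n_j}$, and the rule corresponds to the only remaining move of $M$. Otherwise the rule is matched in $\Gamma(D_j)$, and $M_j$ has no remaining moves.

*Case $Z=R$.* A control rule leads to some $M_j$, which is matched in $\Gamma(R)$, or to $M$. The latter is possible exactly if $\pi(s)=1$. By (5.1), this is exactly when $\eta(s,R)$ has the move $(\#,M)$. Stack rules with actions $a_j$ are matched in $\Gamma(R)$.

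For the actions $b_h$, let $s$ begin with $G_h$, and let $s\xrightarrow{b_h}s'$ by a stack rule. If $h<n$, then $\eta(s',R)$ is $W_{h+1}$ or $N_{\overline{h+1}}$. The first is matched in $\Gamma(R)$. The second occurs for some $s'$ exactly if $\eta(s,R)=W_h$, and then it corresponds to the move $(b_h,N_{\overline{h+1}})$. If $h=n$, then $s'$ is unique. Either $\eta(s',R)=N_1$ and $\eta(s,R)=W_n$, and the rule corresponds to $(b_n,N_1)$, or both values are $N_0$, and the padding loop matches. ∎

**Lemma 5.5.** *The state $\eta(G_0,R)$ is $N_0$ if $\Phi$ is true, and $W_0$ otherwise.*

*Proof.* For $s=G_hL_h\cdots L_1$, let $\Phi_s$ arise from $\Phi$ by removing the first $h$ quantifiers and making $L_1,\dots,L_h$ true. By (5.1), $\eta(s,R)$ is $W_h$ or $N_{\bar h}$. We show by downward induction on $h$ that
$$\eta(s,R)=W_h\iff\begin{cases}\Phi_s\text{ is false}&\text{for even }h,\\ \Phi_s\text{ is true}&\text{for odd }h.\end{cases}$$
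For $h=n$ this is the second part of (5.1). For $h<n$, the value is $W_h$ exactly if some choice for $x_{h+1}$ gives a stack $s'$ with $\eta(s',R)\neq W_{h+1}$. If $h$ is even, this says that some choice for the universal variable $x_{h+1}$ makes the remaining formula false. If $h$ is odd, it says that some choice for the existential variable $x_{h+1}$ makes it true. The lemma is the case $h=0$. ∎

**Lemma 5.6.** *We have $N_0\not\sim W_0$.*

*Proof.* Only $O$ lacks a $\#$-transition, and only $\top$ cannot reach $O$. So neither is bisimilar to another state of $F$. The states $U_{j,0}$ are exactly the states other than $\top$ with a $\#$-transition to $\top$. Hence the set $\mathcal U=\{U_{j,0}\mid j\in T\}$ is closed under bisimilarity in $F$.

Fix $j$, and consider the least number of $a_j$-transitions that leads from a state to $\mathcal U$. It is $h$ for $U_{j,h}$, infinite for $B_j$, and at most $1$ for the states in $\mathcal C\setminus\mathcal C_j$. As $n_j\ge2$, the state $U_{j,n_j}$ is not bisimilar to any other state of $\mathcal C$. Comparing $\#$-transitions, we obtain $M\not\sim M_j$ for all $j$, and then $N_0\not\sim N_1$.

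Now we show $W_h\not\sim N_{\bar h}$ by downward induction on $h$. The state $W_h$ has a $b_h$-transition to $N_{\overline{h+1}}$. The $b_h$-transitions of $N_{\bar h}$ lead only to $N_{\bar h}$, to $\top$, and, if $h<n$, to $W_{h+1}$. None of these states is bisimilar to $N_{\overline{h+1}}$, the last one by the induction hypothesis. ∎

**Theorem 5.7.** *The problem $\mathrm{PA}\sim\mathrm{FS}$ is PSPACE-hard. This holds even if the rules do not contain $\parallel$, and the given process has the form $(X\parallel Y)\cdot Z$ for constants $X,Y,Z$ and reaches only finitely many terms.*

*Proof.* Both systems can be constructed from $\Phi$ in polynomial time. By Lemmas 5.4–5.6, $\Phi$ is true if and only if $(G_0\parallel R)\cdot\top\sim N_0$. No rule contains $\parallel$, and every reachable term has at most $n+3$ occurrences of constants. ∎

This answers Question 2.5.

**Theorem 5.8.** *The problems $\mathrm{PA}\sim\mathrm{FS}$, $\mathrm{PAD}\sim\mathrm{FS}$ and $\mathrm{GTRS}\sim\mathrm{FS}$ are PSPACE-complete.*

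*Proof.* The upper bounds follow from Theorem 4.7 and Lemma 2.3. Hardness for PA and PAD follows from Theorem 5.7. Pushdown systems are GTRS over constants and unary symbols, and their strong bisimilarity with finite-state processes is PSPACE-hard [15, 12]. ∎

## 6 Conclusion

We have determined the complexity of comparing processes that combine sequential and parallel composition with finite specifications, up to strong bisimilarity. The proof consists of three results:

- Truncated distance functions are additive on parallel compositions that agree with a state of a $k$-state system for $2k^2$ steps.
- For PAD and GTRS, non-bisimilarity has counterexamples that are graphs of polynomial size and can be checked in polynomial space.
- One parallel composition below one sequential composition suffices for PSPACE-hardness, although the problem is polynomial for BPA and for BPP.

Together with [1, 9, 11, 12], this settles the complexity for every class of Mayr's hierarchy that does not contain the Petri nets. Our reduction uses a number of actions that grows with the formula, which leaves a natural question:

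▷ Is $\mathrm{PA}\sim\mathrm{FS}$ PSPACE-hard over a fixed set of actions?

## References

1. J. L. Balcázar, J. Gabarró, and M. Sántha. Deciding bisimilarity is P-complete. *Formal Aspects of Computing* 4(6A):638–648, 1992.
2. W. S. Brainerd. Tree generating regular systems. *Information and Control* 14(2), 1969.
3. S. Göller and A. W. Lin. The complexity of verifying ground tree rewrite systems. In *Proc. LICS 2011*, pages 279–288.
4. S. Göller and A. W. Lin. Refining the process rewrite systems hierarchy via ground tree rewrite systems. In *Proc. CONCUR 2011*.
5. S. Göller and M. Lohrey. The complexity of the first-order theory of ground tree rewrite graphs. *Logical Methods in Computer Science* 10(1:7), 2014.
6. P. Jančar. Strong bisimilarity on basic parallel processes is PSPACE-complete. In *Proc. LICS 2003*.
7. P. Jančar, A. Kučera, and R. Mayr. Deciding bisimulation-like equivalences with finite-state processes. *Theoretical Computer Science* 258, 2001.
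8. P. Jančar and J. Srba. Undecidability of bisimilarity by Defender's forcing. *Journal of the ACM* 55(1), 2008.
9. M. Kot and Z. Sawa. Bisimulation equivalence of a BPP and a finite-state system can be decided in polynomial time. *Electronic Notes in Theoretical Computer Science* 138(3), 2005.
10. A. Kučera and P. Jančar. Equivalence-checking on infinite-state systems: techniques and results. *Theory and Practice of Logic Programming* 6(3):227–264, 2006.
11. A. Kučera and R. Mayr. Weak bisimilarity between finite-state systems and BPA or normed BPP is decidable in polynomial time. *Theoretical Computer Science* 270, 2002.
12. A. Kučera and R. Mayr. On the complexity of checking semantic equivalences between pushdown processes and finite-state processes. *Information and Computation* 208(7):772–796, 2010.
13. C. Löding. Reachability problems on regular ground tree rewriting graphs. *Theory of Computing Systems* 39(2), 2006.
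14. R. Mayr. Process rewrite systems. *Information and Computation* 156, 2000.
15. R. Mayr. On the complexity of bisimulation problems for pushdown automata. In *Proc. IFIP TCS 2000*.
16. J. Srba. Roadmap of infinite results. Online survey, version of October 2013.

## A Appendix: Supplements for Section 2

**Lemma (= Lemma 2.3).** *Every PAD-process can be transformed in polynomial time into a bisimilar process of a tree system.*

*Proof.* Write every term other than $\varepsilon$ without units, as a sequence $e_1\cdots e_n$ of *factors*. A factor is a constant or a parallel composition of two terms different from $\varepsilon$. Introduce a unary tree symbol for every factor that occurs in the rules or in the given process. Translate terms to reduced trees by
$$\langle\varepsilon\rangle=\varepsilon,\qquad\langle X\rangle=X(\varepsilon),\qquad\langle s\parallel t\rangle=\mathsf{par}(\langle s\rangle,\langle t\rangle),\qquad\langle t\cdot e\rangle=e(\langle t\rangle)\quad(t\ne\varepsilon).$$
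This is defined whenever all factors that are not first in their sequence occur in the input. Transitions preserve this property.

The tree system has a rule $\langle\ell\rangle\xrightarrow{a}\langle t\rangle$ for every PAD rule $\ell\xrightarrow{a}t$. It also has a rule $e(\varepsilon)\xrightarrow{a}\langle e'\rangle$ for every parallel factor $e$ of the input and every transition $e\xrightarrow{a}e'$. These rules can be computed in polynomial time.

Read a reduced tree back as a term by interpreting $\mathsf{par}$ as $\parallel$ and $e(u)$ as $u\cdot e$. This sends $\langle t\rangle$ to $t$, and only the tree $\varepsilon$ to the term $\varepsilon$. We show that it is a bisimulation.

Every transition of a tree gives a transition of its term. Conversely, let a transition of the term rewrite an occurrence of $X_1\cdots X_n$. Since $X_1$ is in a position where it can move, there are two cases.

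- It stems from a subtree $X_1(\varepsilon)$. In a reduced tree, an ancestor $\mathsf{par}$ ends the sequence to which $X_1$ belongs. So the next $n-1$ ancestors are $X_2,\dots,X_n$, and a rule of the first kind matches.
- It lies inside a parallel factor $e$ that stems from a subtree $e(\varepsilon)$. Then the whole occurrence lies inside $e$, and a rule of the second kind matches. ∎

**Lemma (= Lemma 2.4).** *Given a tree system and a reduced tree $t_0$, one can compute in polynomial time a nondeterministic tree automaton that accepts exactly the trees reachable from $t_0$.*

*Proof.* For ordinary ground rewriting, without normalization, the set of trees reachable from a given tree is regular [2], and an automaton for it can be computed in polynomial time [13]. We apply this result to the given rules together with the *cleaning rules*
$$\mathsf{par}(\varepsilon,u)\to u,\qquad\mathsf{par}(u,\varepsilon)\to u,$$
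where $u$ is $\varepsilon$ or a subtree of a left-hand side. Let $\mathcal L$ be the resulting set of trees reachable from $t_0$.

We claim that $\mathrm{nf}(\mathcal L)$ is the set of trees reachable in the tree system. One inclusion follows from (2.1). For the other, let $t\in\mathcal L$, and consider a redex $\ell$ in $\mathrm{nf}(t)$. It is the normal form of a subtree $v$ of $t$. Every subtree of $v$ normalizes to $\varepsilon$ or to a subtree of $\ell$. So the cleaning rules rewrite $v$ to $\ell$ from the leaves upward, after which the rule for $\ell$ can be applied.

Finally, view the automaton for $\mathcal L$ as a grammar with productions $q\to\sigma(q_1,\dots,q_n)$. Call $q$ *nullable* if it generates a tree over $\{\varepsilon,\mathsf{par}\}$. This can be tested in polynomial time. We build a grammar in which $q$ generates the normal forms other than $\varepsilon$ of its former trees, and a new nonterminal $q^?$ generates all of their normal forms:

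- Put $q^?\to q$, and put $q^?\to\varepsilon$ if $q$ is nullable.
- For $\sigma\notin\{\varepsilon,\mathsf{par}\}$, replace $q\to\sigma(q_1,\dots,q_n)$ by $q\to\sigma(q_1^?,\dots,q_n^?)$.
- Keep $q\to\mathsf{par}(q_1,q_2)$. Add $q\to q_1$ if $q_2$ is nullable, and $q\to q_2$ if $q_1$ is nullable.
- Drop the productions $q\to\varepsilon$, and replace every start symbol $q$ by $q^?$.

Eliminating chain productions yields the required automaton. ∎
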